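\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Sharp Limits on Misinformation in Social Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We determine how far forceful agents can move the consensus in the model of Acemoglu, Ozdaglar and ParandehGheibi. Suppose that a society of $n$ agents has spectral gap at least $g\in(0,1)$ in continuous time, that the total rate of forceful meetings is at most $a$, and that at most a fraction $s<1$ of the exchanges on any link are forceful. For fixed $g$ and $s$ we find the worst-case misinformation up to a constant factor, for all $a$ and all large $n$. The answer is the same for the realized consensus as for its expectation, and is governed by an explicit exponent $\kappa$. The total influence needed to mislead the society is of order $n$ if $\kappa<1$, of order $n/\log n$ if $\kappa=1$, and of order $n^{1/\kappa}$ if $\kappa>1$. With no restriction on $s$, the threshold is $a=2g$, and the original spectral bound improves by a factor of order $n$ wherever it is nontrivial. We also locate the threshold for every sequence of gaps tending to zero.

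\section{Introduction}

A group whose members repeatedly average their opinions learns the average of what they initially knew. If some members persuade without listening, the group may still agree, but on the wrong value. How much persuasion does it take to mislead a large and well-connected society?

Acemoglu, Ozdaglar and ParandehGheibi \cite{AOP} posed this question in a model of pairwise meetings. Beliefs converge to a weighted average $\pi'x(0)$ of the initial beliefs. The weight vector $\pi$ is random, and information is aggregated correctly when $\pi$ equals the uniform vector $u$. Their main spectral bound \cite[Theorem 6]{AOP} concerns the mean $\bar\pi=E[\pi]$ and reads
\begin{equation}\label{old}
\|\bar\pi-u\|_2\le a/g .
\end{equation}
Here $a$ is the total rate of forceful meetings and $g=n(1-\lambda_2(T))$, where $T$ is the social network matrix. Since each time slot involves only two agents, $g\le n/(n-1)$. The bound (\ref{old}) therefore does not tend to zero for fixed $a$, however well connected the society is.

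We study the quantity
\[
\cM=E\|\pi-u\|_1 .
\]
This is the expected error of the consensus for the worst initial beliefs in $[-1,1]$, even when these are chosen with knowledge of the sequence of meetings. It is at least $\|\bar\pi-u\|_1$. We present three results.

The first is our main result, Theorem \ref{main}. Suppose that at most a fraction $s<1$ of the exchanges on each link are forceful. Let $\epsilon$ be the weight that an influenced agent keeps on her own belief, and set
\begin{equation}\label{kappa}
K=\frac{1+(1-2\epsilon)s}{1-s},\qquad \kappa=\frac{\log K}{2\log(1+\sqrt{2g})}.
\end{equation}
For fixed $g,s\in(0,1)$ and $1\le a\le n$, the largest possible value of $\cM$ is of order
\[
\frac an\log\frac{2n}{a}\quad\text{if }\kappa<1,\qquad\qquad
\min\Big\{1,\frac{a^\kappa+a\log n}{n}\Big\}\quad\text{if }\kappa\ge1 .
\]
We also find the sharp orders of $\|\bar\pi-u\|_2$ and $\|\bar\pi-u\|_\infty$. Intuitively, a hierarchy of forceful agents can multiply weights by $K$ at each level, while the spectral gap forces its size to grow by a factor of about $(1+\sqrt{2g})^2$ per level. The exponent $\kappa$ compares these two rates.

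The second result, Theorem \ref{free}, removes the restriction on $s$. Misinformation is $O((\log n)/n)$ when $a/g$ stays bounded away from $2$ from below, and it can be arbitrarily close to its maximum when $a\ge2g$. In the range $a\le g$, which contains all cases where (\ref{old}) is nontrivial, we obtain $\|\bar\pi-u\|_2\le5a/(gn)$.

The third result, Theorem \ref{slow}, treats slowly mixing societies. If $s<1$ is fixed and $g\to0$, the total influence needed to mislead the society is of order $g\log^3n$ when $g\le1/\log^2n$, and of order $g^{-1/2}n^{1/\kappa}$ otherwise.

Our paper belongs to the literature on the robustness of the wisdom of crowds \cite{GJ}. The closest work is that of Como and Fagnani \cite{CF}. For two general stochastic matrices that differ on a set of rows, they bound the total variation distance between the stationary distributions by $x(2+\log(1/x))$ for small $x$. Here $x$ is the mixing time divided by the product of the entrance time into that set and the perturbed chain's exit probability from it. The last two quantities must be estimated separately in each application, and the exit probability is small precisely when the forceful agents are effective. Moreover, on a bounded-degree expander their bound is informative only if the perturbed set has perturbed stationary mass $O(1/\log n)$. Our bounds are specific to the model of \cite{AOP}, but they depend only on $(n,g,s,a,\epsilon)$, are attained, and apply to the realized weights.

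Fagnani and Delvenne \cite{FD} show, without a rate, that perturbing a fixed finite set of agents leaves all weights asymptotically negligible in a class of reversible networks. Frasca and Hendrickx \cite{FH} control the realized consensus when $\bar\pi=u$. Gaitonde and Mossel \cite{GM} show that a corrupted chain can be repaired by adding restarts, which are absent here.

Our work is also related to biased random walks. Azar, Broder, Karlin, Linial and Phillips \cite{ABKLP} raise stationary probabilities polynomially by means of geometric weights, and Example \ref{one} uses the same idea. Olesker-Taylor, Sauerwald and Sylvester \cite{OSS} show that a reversible reweighting of an expander preserves expansion if neighboring weights have ratio close to one, and can destroy it if this ratio is large.

Several of our tools are adapted from elsewhere. Testing an equation against truncated powers of its solution goes back to Moser \cite{Moser} and Stampacchia \cite{Stamp}, and the link between a spectral gap and exponential growth to Brooks \cite{Brooks}. Our treatment of the realized weights draws on the contraction and entropy estimates for pairwise averaging \cite{Boyd,AL}, and on the use of truncations for equations with $L^1$ data \cite{BG}. The exact exponent comes from a two-point inequality, Lemma \ref{twopoint}, which loses nothing on the extremal hierarchy.

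Section \ref{model} recalls the model. Sections \ref{expected} and \ref{realized} bound the expected and the realized weights. Section \ref{examples} constructs the extremal societies. Section \ref{extent} states and proves the three results above, and Section \ref{concl} concludes. Two technical lemmas are proved in the appendices.

\vskip 1pc
\noindent\textbf{Notation and Terminology:} Vectors are columns and $f'$ is the transpose of $f$. We write $e_i$ for the unit vectors, $e$ for the all-ones vector, $u=e/n$, and $\av f=u'f$. Powers of vectors are taken entrywise. The letters $c,C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. For $a\ge1$ we set
\[
H_t(a)=\begin{cases}a,&t<1,\\ a\log(2a),&t=1,\\ a^t,&t>1.\end{cases}
\]

\section{Belief Evolution}\label{model}

\subsection{Description of the Environment}

There are $n\ge2$ agents, and $\epsilon\in(0,1/2]$ is fixed. In each time slot, independently of the past, a uniformly chosen agent $i$ meets agent $j$ with probability $p_{ij}$. They average their beliefs with probability $\beta_{ij}$. With probability $\alpha_{ij}$ the meeting is \emph{forceful}: $x_i$ becomes $\epsilon x_i+(1-\epsilon)x_j$ and $x_j$ is unchanged. Otherwise nothing happens. Define the rates
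\[
\mu_{ij}=p_{ij}(\alpha_{ij}+\beta_{ij}),\qquad w_{ij}=p_{ij}\alpha_{ij},\qquad\text{so that}\quad \sum_j\mu_{ij}\le1 .
\]
Then $x(k+1)=W(k)x(k)$, where the matrices $W(k)$ are i.i.d.\ and equal
\[
\begin{array}{ll}
A_{ij}=I-\frac12(e_i-e_j)(e_i-e_j)'&\text{with probability }(\mu_{ij}-w_{ij})/n,\\[3pt]
J_{ij}=I-(1-\epsilon)e_i(e_i-e_j)'&\text{with probability }w_{ij}/n,
\end{array}
\]
and $I$ with the remaining probability.

\subsection{Assumptions}

We keep the standing assumptions of \cite{AOP}.

\begin{assumption}\label{ass}
The matrix $(p_{ij})$ is stochastic and irreducible with zero diagonal, and $\mu_{ij}>0$ whenever $p_{ij}>0$.
\end{assumption}

By \cite[Theorems 1 and 2]{AOP}, the product $W(k)\cdots W(0)$ converges almost surely to $e\pi'$ for a random stochastic vector $\pi$. Its mean $\bar\pi$ is the unique stationary distribution of the primitive matrix $\tilde W=E[W(k)]$, and so has positive entries. These are the only outside results on the model that we use.

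The social network matrix is $T=I-\frac1n\sum_{i,j}\mu_{ij}(I-A_{ij})$. The associated Dirichlet form is
\[
\cE(f)=nf'(I-T)f=\frac12\sum_{i,j}\mu_{ij}(f_i-f_j)^2 .
\]

\begin{definition}
For $g>0$, $s\in(0,1]$ and $a>0$, let $\cS(n,g,s,a)$ be the set of $n$-agent societies that satisfy Assumption \ref{ass} and
\[
n(1-\lambda_2(T))\ge g,\qquad w_{ij}\le s\mu_{ij}\ \text{ for all }i,j,\qquad \sum_{i,j}w_{ij}\le a .
\]
We refer to these as bounds on the \emph{gap}, the \emph{forcefulness} and the \emph{total influence}.
\end{definition}

The choice $s=1$ imposes no restriction. The condition on the gap is equivalent to
\begin{equation}\label{poinc}
\cE(f)\ge g\,\|f-\av fe\|_2^2\qquad\text{for all }f .
\end{equation}
The trace of $n(I-T)$ is $\sum_{i,j}\mu_{ij}\le n$, so the gap never exceeds $n/(n-1)$. Expanders therefore correspond to a fixed value of $g$.

\subsection{Balance Equations}

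Let $h=n\bar\pi$, so that $\av h=1$, and let $h_{(1)}\ge\dots\ge h_{(n)}$ be its ordered entries. Expanding $h'(I-\tilde W)f=0$ gives
\begin{equation}\label{bal}
\sum_{i,j}\Big[\mu_{ij}(h_j-h_i)-w_{ij}\big(h_j+(1-2\epsilon)h_i\big)\Big](f_j-f_i)=0\qquad\text{for all }f .
\end{equation}
When $s<1$, this can be rewritten with nonnegative coefficients as
\begin{equation}\label{bal2}
\sum_{i,j}\Big[\Big(\mu_{ij}-\frac{w_{ij}}s\Big)(h_j-h_i)+\frac{w_{ij}}s(1-s)(h_j-Kh_i)\Big](f_j-f_i)=0 .
\end{equation}
Thus every link is a mixture of a link that equalizes two weights and a link that pushes their ratio toward $K$.

\section{Global Limits on Expected Weights}\label{expected}

Throughout this section the society lies in $\cS(n,g,s,a)$ with $s<1$. We put
\[
\omega_i=\frac1s\sum_jw_{ij}\in[0,1],\qquad m=\sum_i\omega_i\le\min\{n,a/s\},\qquad\|f\|_\omega^2=\sum_i\omega_if_i^2 .
\]

\subsection{Preliminary Results}

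The following lemma bounds the variation of any power of the weights across the network.

\begin{lemma}\label{energy}
Let $q>0$, $M\in(0,\infty]$ and $v_i=\min\{h_i,M\}^{q/2}$. Then
\[
2\cE(v)\le(K^{q/2}-1)^2\sum_{i:\,h_i<M}\omega_iv_i^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma=2/q$ and $\phi(z)=\int_1^zt^{1-\sigma}dt$. Apply (\ref{bal2}) with $f_i=\phi(v_i)$.

Replacing $h$ by $\min\{h,M\}=v^\sigma$ inside the square brackets does not increase any term. Indeed, if $f_j>f_i$, then $h_i<M$, so $h_i$ is unchanged and the bracket can only decrease. If $f_j<f_i$, then $h_j$ is unchanged and the bracket can only increase.

Write $z_{ij}=v_j/v_i$. Since $f_j-f_i=v_i^{2-\sigma}\phi(z_{ij})$, we obtain
\[
\sum_{i,j}v_i^2\Big[\Big(\mu_{ij}-\frac{w_{ij}}s\Big)(z_{ij}^\sigma-1)+\frac{w_{ij}}s(1-s)(z_{ij}^\sigma-K)\Big]\phi(z_{ij})\le0 .
\]
By Lemma \ref{twopoint} in Appendix A, this implies
\[
\sum_{i,j}\mu_{ij}(v_j-v_i)^2\le(K^{q/2}-1)^2\sum_{i,j:\,v_j>v_i}\frac{w_{ij}}s\,v_i^2 .
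\]
The result follows because $v_j>v_i$ forces $h_i<M$.
\end{proof}

\subsection{Main Results}

We now bound the weight of the $k$th most influential agent. The constants are absolute, and the gap may be arbitrarily small.

\begin{theorem}\label{rank}
\begin{itemize}
\item[(a)] For $1\le k\le n$, we have $h_{(k)}\le4\big(1+\sqrt{8a/(sk)}\big)^{2\kappa}$.
\item[(b)] For $1\le k<n$, we have $h_{(k)}\le Kh_{(k+1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $q_*=1/\kappa$, so that $K^{q_*/2}-1=\sqrt{2g}$. We first estimate moments of order below $q_*$. For $j\ge1$ put $\Gamma_j=\av{h^{q_*/2^j}}$. Take $q=q_*/2^j$ and $v=h^{q/2}$. By convexity, $K^{q/2}-1\le2^{-j}\sqrt{2g}$. Lemma \ref{energy} and Eq.\ (\ref{poinc}) then give
\[
\|v-\av ve\|_2\le2^{-j}\|v\|_\omega\le2^{-j}\big(\sqrt m\,\av v+\|v-\av ve\|_2\big).
\]
As $\av v=\Gamma_{j+1}$ and $m\le n$, it follows that
\begin{equation}\label{moments}
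\|v\|_\omega\le\frac{\sqrt m\,\Gamma_{j+1}}{1-2^{-j}},\qquad\Gamma_j=\av{v^2}\le\Gamma_{j+1}^2\Big(1+\frac1{(2^j-1)^2}\Big).
\end{equation}
By Jensen's inequality, $\Gamma_j\le1$ whenever $2^j\ge q_*$. Iterating the second inequality in (\ref{moments}) yields
\[
\log\Gamma_1\le\log2+\sum_{j\ge2}\frac{2^{j-1}}{(2^j-1)^2}\le\log2+\frac49<\log4 .
\]
If $2\kappa\ge1$ we even have $\Gamma_1\le1$. Hence $\Gamma_1^{2\kappa}\le4$ in all cases. The first inequality in (\ref{moments}), with $j=1$, gives
\begin{equation}\label{half}
\sum_i\omega_ih_i^{q_*/2}\le4m\Gamma_2^2\le4m\Gamma_1 .
\end{equation}

Now take $q=q_*$, $M=h_{(k)}$ and $v=\min\{h,M\}^{q_*/2}$. Lemma \ref{energy} and Eq.\ (\ref{poinc}) give
\[
\sum_i(v_i-\av v)^2\le\sum_{h_i<M}\omega_iv_i^2 .
\]
At least $k$ agents have $h_i\ge M$, and they appear only on the left. Using $\omega_i\le1$, $\av v\le\Gamma_1$ and (\ref{half}), we find
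\[
k\big(M^{q_*/2}-\av v\big)^2\le\sum_{h_i<M}\omega_i\big[v_i^2-(v_i-\av v)^2\big]\le2\av v\sum_i\omega_iv_i\le8m\Gamma_1^2 .
\]
Thus $M^{q_*/2}\le\Gamma_1(1+\sqrt{8m/k})$. Raising this to the power $2\kappa$ proves (a).

(b) Suppose that $h_{(k)}>Kh_{(k+1)}$, and let $f$ be the indicator of the $k$ agents of largest weight. Every term of (\ref{bal2}) is then nonnegative. The term of a pair that crosses the cut with $\mu_{ij}>0$ is positive. Such a pair exists because the gap is positive, which is a contradiction.
\end{proof}

The realized consensus will depend on the expected weights through
\[
F=\sum_{i,j}w_{ij}(h_i+h_j),
\]
which measures how much weight takes part in forceful meetings. One agent may influence very many others, so it is not immediate that $F$ is controlled by the largest weights.

\begin{corollary}\label{sums}
Let $N=\min\{n,\lceil a/s\rceil\}$. Then
\[
F\le3K\sum_{k\le N}h_{(k)},\qquad\|h-e\|_2^2\le\frac{(K-1)^2}{2g}\sum_{k\le N}h_{(k)}^2 .
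\]
\end{corollary}

\begin{proof}
Since $0\le\omega_i\le1$ and $m\le N$, we have $\sum_i\omega_ih_i^q\le\sum_{k\le N}h_{(k)}^q$ for $q>0$. The second bound follows from Lemma \ref{energy} with $q=2$ and Eq.\ (\ref{poinc}). For the first, use $h_j\le2h_i+2(\sqrt{h_j}-\sqrt{h_i})^2$ and Lemma \ref{energy} with $q=1$:
\[
F\le3\sum_i\omega_ih_i+4\cE(\sqrt h)\le\big(3+2(\sqrt K-1)^2\big)\sum_i\omega_ih_i\le3K\sum_i\omega_ih_i .\qedhere
\]
\end{proof}

\section{Global Limits on Realized Misinformation}\label{realized}

In this section we pass from $\bar\pi$ to $\pi$. No restriction on forcefulness is needed.

\begin{theorem}\label{random}
For every society in $\cS(n,g,1,a)$:
\begin{itemize}
\item[(a)] $\displaystyle\cM\le2\tau+\frac{64}{gn}\Big(2a\log\big(1+\tfrac1\tau\big)+F\Big)$ for all $\tau>0$;
\item[(b)] $\displaystyle\cM\le\frac{F(\log n+3)}{gn}$.
\end{itemize}
\end{theorem}

\begin{proof}
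Define $\pi_t$ by $e\pi_t'=\lim_kW(k)\cdots W(t)$. Each $\pi_t$ has the law of $\pi$ and is independent of $W(0),\dots,W(t-1)$. Moreover, $\pi_t'=\pi_{t+1}'W(t)$.

(a) Let $\eta=n\pi$. Choose $\varphi$ with $\varphi''(x)=1/(|x-1|+\tau)$, and put $U(\eta)=\sum_k\varphi(\eta_k)$. The law of $\eta$ is unchanged on multiplying by an independent copy of $W(0)'$. Therefore
\begin{equation}\label{stat}
\sum_{i,j}\mu_{ij}E\big[U(\eta)-U(A_{ij}\eta)\big]=\sum_{i,j}w_{ij}E\big[U(J_{ij}'\eta)-U(A_{ij}\eta)\big].
\end{equation}

Consider first the right-hand side. Both $J_{ij}'$ and $A_{ij}$ only redistribute the mass $S=\eta_i+\eta_j$ between $i$ and $j$. By convexity,
\[
U(J_{ij}'\eta)-U(A_{ij}\eta)\le\varphi(0)+\varphi(S)-2\varphi(S/2)\le\int_0^St\varphi''(t)\,dt\le4\log\big(1+\tfrac1\tau\big)+2S ,
\]
where the last step splits the integral at $t=2$. So the right-hand side of (\ref{stat}) is at most $4a\log(1+1/\tau)+2F$.

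For the left-hand side, let $\psi(x)=\operatorname{sgn}(x-1)\big(\sqrt{|x-1|+\tau}-\sqrt\tau\big)$. Given $x$ and $y$, put $d=\max\{|x-1|,|y-1|\}$. We claim that
\[
|\psi(x)-\psi(y)|\le\frac{2|x-y|}{\sqrt{d+\tau}} .
\]
If $x$ and $y$ lie on the same side of $1$, this is immediate. Otherwise it follows from $|\psi(x)|,|\psi(y)|\le d/\sqrt{d+\tau}$ and $d\le|x-y|$. Since $\varphi''\ge1/(d+\tau)$ between $x$ and $y$,
\[
\varphi(x)+\varphi(y)-2\varphi\Big(\frac{x+y}2\Big)\ge\frac{(x-y)^2}{4(d+\tau)}\ge\frac{(\psi(x)-\psi(y))^2}{16}.
\]
Write $\psi_k=\psi(\eta_k)$. By (\ref{poinc}), the left-hand side of (\ref{stat}) is at least $\frac g8E\sum_k(\psi_k-\av\psi)^2$.

It remains to compare this with $\|\eta-e\|_1$. We have $|\eta_k-1|=\psi_k^2+2|\psi_k|\sqrt\tau\le2\psi_k^2+\tau$. If $\av\psi\le0$, then, because $\av\eta=1$,
\[
\|\eta-e\|_1=2\sum_{\eta_k>1}|\eta_k-1|\le4\sum_k(\psi_k-\av\psi)^2+2n\tau .
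\]
If $\av\psi>0$, the same bound follows by summing over $\eta_k<1$. Hence
\[
\frac g{32}(n\cM-2n\tau)\le4a\log(1+1/\tau)+2F ,
\]
which is (a).

(b) This part is a pathwise version of the comparison in \cite{CF} between a perturbed and an unperturbed chain. Let $V(t)$ be obtained from $W(t)$ by replacing $J_{ij}$ with $A_{ij}$. Then $V(t)$ is a doubly stochastic orthogonal projection with mean $T$. For a fixed vector $y$ with $\av y=0$, we thus have $E\|y'V(t)\|_2^2=y'Ty\le(1-g/n)\|y\|_2^2$. It follows that
\begin{equation}\label{contract}
E\|y'V(t-1)\cdots V(0)\|_1\le\|y\|_1\min\big\{1,\sqrt n\exp(-gt/(2n))\big\}.
\end{equation}
Put $y_t'=\pi_{t+1}'(W(t)-V(t))$. This vector sums to zero and is independent of $V(0),\dots,V(t-1)$. Since $\|\pi'(J_{ij}-A_{ij})\|_1\le\pi_i+\pi_j$, we have $E\|y_t\|_1\le F/n^2$.

Now iterate the identity $(\pi_t-u)'=(\pi_{t+1}-u)'V(t)+y_t'$. The remainder tends to zero by (\ref{contract}), and we obtain
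\[
\cM\le\frac F{n^2}\sum_{t\ge0}\min\big\{1,\sqrt n\exp(-gt/(2n))\big\}\le\frac F{n^2}\Big(1+\frac ng(\log n+2)\Big).
\]
Since $g\le n$, this proves (b).
\end{proof}

Part (a) does not pay for the mixing time of the network. This is what allows a total influence of order $n$ in the main theorem. Part (b) is better when $a$ is very small.

\section{Hierarchies of Forceful Agents}\label{examples}

We describe our examples by their rates $(\mu,w)$. These satisfy the three bounds defining $\cS(n,g,s,a)$ for some $g\le1$, have row sums $\sum_j\mu_{ij}\le1$, and give $\tilde W$ a unique stationary distribution. They need not satisfy Assumption \ref{ass}, but this is harmless. For $t\in(0,1)$ and $i\ne j$, replace $\mu_{ij}$ by $(1-t)\mu_{ij}+t/(n-1)$ and $w_{ij}$ by $(1-t)w_{ij}$. Taking $p_{ij}$ proportional to the new $\mu_{ij}$ gives a member of $\cS(n,g,s,a)$. As $t\to0$, its stationary distribution converges to that of the example, by uniqueness. So each example gives a lower bound for suprema over $\cS(n,g,s,a)$.

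Let $g,s\in(0,1)$, and put
\[
b=(1+\sqrt{2g})^2,\qquad\delta=(1-g)/2,\qquad\text{so that}\quad K=b^\kappa .
\]

\begin{definition}\label{conedef}
Let $r\ge2$ and $\ell\ge1$ be integers with
\begin{equation}\label{fit}
rb^\ell\le\frac n4\min\{b-1,\delta\}.
\end{equation}
A \emph{cone} of width $r$ and depth $\ell$ consists of disjoint layers $L_0,\dots,L_{\ell-1}$ with $|L_k|=\lfloor rb^k\rfloor$. A \emph{cone network} consists of one or two disjoint such cones and the set $\cB$ of all remaining agents. For each cone put $L_\ell=\cB$ and $R_k=rb^k-1$, and set
\[
\mu_{ij}=\frac{R_k}{|L_k|\,|L_{k-1}|}\qquad\text{for }i\in L_k,\ j\in L_{k-1},\ 1\le k\le\ell .
\]
For distinct $i,j\in\cB$ set $\mu_{ij}=(1-\delta)/|\cB|$. All other rates are zero.
\end{definition}

Lemma \ref{conegap} in Appendix B shows that a cone network has $|\cB|\ge n/2$, row sums at most one, and gap at least $g$. In both examples below $\tilde W$ is irreducible, because $s<1$. The first example concentrates weight at the top of a hierarchy.

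\begin{example}\label{one}\textbf{(One Cone)}
Take one cone of width $2$. Set $w_{ij}=s\mu_{ij}$ between consecutive layers, including $L_\ell=\cB$, and $w_{ij}=0$ elsewhere. The total influence is at most
\begin{equation}\label{cost}
\sum_{k=1}^\ell R_k\le\frac{2b^{\ell+1}}{b-1}.
\end{equation}
Every term of (\ref{bal2}) vanishes if $h=h_\cB K^{\ell-k}$ on $L_k$, so this is the stationary vector. Put
\[
Y_t=\sum_{k<\ell}|L_k|K^{t(\ell-k)} .
\]
Normalization gives $h_\cB=n/(|\cB|+Y_1)\ge n/(n+Y_1)$. Pair each agent $i$ of the cone with a different agent of $\cB$, and note that $|h_i-1|+|h_\cB-1|\ge(1-1/K)h_i$. With $c=(1-1/K)/2$, this gives
\begin{equation}\label{lowone}
\|h-e\|_1\ge c\,h_\cB Y_1,\qquad\|h-e\|_2\ge c\,h_\cB\sqrt{Y_2},\qquad\|h-e\|_\infty\ge c\,h_\cB K^\ell .
\end{equation}
\end{example}

In the second example no weight is large. Instead, a small bias is spread over logarithmically many layers.

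\begin{example}\label{two}\textbf{(Two Cones)}
Take two cones, with layers $L_k^+$ and $L_k^-$, of width $r=\max\{2,\lceil a/s\rceil\}$. For $i\in L_0^-$ and $j\in L_0^+$, add the rates $\mu_{ij}=a/(sr^2)$ and $w_{ij}=s\mu_{ij}$. There are no other forceful meetings. The row sums remain at most one, the gap does not decrease, and the total influence is $a$.

Let $\rho_k=\sum_{t=k+1}^\ell1/R_t$. Put $h=1$ on $\cB$ and $h=1\pm Q\rho_k$ on $L_k^\pm$, so that $\av h=1$. Between consecutive layers of the two cones, the brackets in (\ref{bal}) add up to $\pm Q$. Hence (\ref{bal}) holds provided that they add up to $-Q$ between $L_0^-$ and $L_0^+$. This gives
\[
Q=\frac{(2-2\epsilon)a}{1+(a/s)(2-2\epsilon s)\rho_0}\ge\frac a{1+4/(b-1)},
\]
where we used $\rho_0\le2/(r(b-1))$. Since $|L_k^\pm|/R_{k+1}\ge1/(2b)$,
\begin{equation}\label{lowtwo}
\|h-e\|_1\ge\frac{\ell Q}b,\qquad\|h-e\|_\infty\ge\frac Q{rb}.
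\end{equation}
\end{example}

\section{The Extent of Misinformation}\label{extent}

We will use one further consequence of (\ref{bal}), valid for all $s\le1$. Taking $f=h$ and applying (\ref{poinc}),
\begin{equation}\label{basic}
2g\|h-e\|_2^2\le\sum_{i,j}w_{ij}(h_j+h_i)(h_j-h_i)_+\le a\min\Big\{h_{(1)}^2,\ 2\sqrt2\,h_{(1)}\|h-e\|_2\Big\}.
\end{equation}

\subsection{Fast-Mixing Societies}

The next theorem is our main result.

\begin{theorem}\label{main}
Fix $g,s\in(0,1)$, and let $\kappa$ be given by (\ref{kappa}). The following hold for all sufficiently large $n$ and all $0<a\le n$. Suprema are over $\cS(n,g,s,a)$, and the implied constants depend only on $g$, $s$ and $\epsilon$.
\begin{itemize}
\item[(a)] We have
\[
\sup\cM\ \asymp\ \sup\|\bar\pi-u\|_1\ \asymp\
\begin{cases}
\dfrac an\log\dfrac{2n}{\max\{a,1\}},&\kappa<1,\\[12pt]
\min\Big\{1,\dfrac{a^\kappa+a\log n}n\Big\},&\kappa\ge1 .
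\end{cases}
\]
\item[(b)] Let $a_*$ equal $n$, $n/\log n$ or $n^{1/\kappa}$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. If $1\le a\le a_*$, then
\[
\sup\|\bar\pi-u\|_2\asymp\frac{\sqrt{H_{2\kappa}(a)}}n,\qquad\sup\|\bar\pi-u\|_\infty\asymp\frac{a^\kappa}n .
\]
If $a\le1$, both suprema are of order $a/n$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with the upper bounds. Recall that $\|\bar\pi-u\|_1\le\cM\le2$.

If $a\le1$, Theorem \ref{rank}(a) gives $h_{(1)}\le C$, and so $F\le Ca$. Theorem \ref{random}(b) gives $\cM\le Ca(\log n)/n$, and (\ref{basic}) gives $\|h-e\|_\infty\le\|h-e\|_2\le Ca$.

If $a\ge1$, Theorem \ref{rank}(a) gives $h_{(k)}\le C(a/k)^\kappa$ for $k\le N$. In particular $\|h-e\|_\infty\le Ca^\kappa$. By Corollary \ref{sums},
\[
F\le CH_\kappa(a),\qquad\|h-e\|_2^2\le CH_{2\kappa}(a).
\]
Theorem \ref{random}(a) with $\tau=a/n$ now gives
\[
\cM\le\frac Cn\Big(a\log\frac{2n}a+H_\kappa(a)\Big).
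\]
These estimates imply all the upper bounds.

For the lower bounds, suppose first that $a\le cn$ for a small constant $c$. Use Example \ref{two} with the largest depth allowed by (\ref{fit}). Then $\ell\asymp\log(2n/\max\{a,1\})$, and (\ref{lowtwo}) gives
\begin{equation}\label{lowA}
\sup\|\bar\pi-u\|_1\ge\frac{c'a}n\log\frac{2n}{\max\{a,1\}} .
\end{equation}
The supremum is nondecreasing in $a$, so (\ref{lowA}) extends to all $a\le n$ with a smaller constant. For $a$ below any fixed constant, (\ref{lowtwo}) also gives $\|h-e\|_2\ge\|h-e\|_\infty\ge c'a$. This proves (a) when $\kappa<1$, and it proves both (a) and (b) when $a$ is bounded.

Now let $a$ exceed a large constant. Use Example \ref{one} with the largest $\ell$ such that $b^\ell\le ca$. Here $c$ is chosen so small that (\ref{fit}) holds and the right-hand side of (\ref{cost}) is at most $a$. Then $b^\ell\asymp a$, $K^\ell\asymp a^\kappa$, and
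\[
Y_t\asymp b^\ell\sum_{j=1}^\ell b^{(t\kappa-1)j}\asymp H_{t\kappa}(a),\qquad t=1,2 .
\]
By (\ref{lowone}), $\sup\|\bar\pi-u\|_1\ge c'\min\{1,H_\kappa(a)/n\}$. For $\kappa\ge1$ we have
\[
a^\kappa+a\log n\le C\big(H_\kappa(a)+a\log(2n/a)\big),
\]
so this bound and (\ref{lowA}) prove (a). Finally, if $a\le a_*$, then $Y_1\le Cn$ and hence $h_\cB\ge c'$. The last two bounds in (\ref{lowone}) then prove (b).
\end{proof}

By part (a), misinformation vanishes uniformly over the class if and only if $a=o(a_*)$. For an illustration, take $\epsilon=1/2$ and $g=1/2$, so that $\kappa=\log_4(1/(1-s))$. If $s<3/4$, no total influence of size $o(n)$ can mislead the society, wherever the forceful agents are located. If $s=15/16$, a total influence of order $\sqrt n$ is enough.

\subsection{Unrestricted Forcefulness}

We next allow $s=1$, and so impose only the assumptions of \cite{AOP}.

\begin{theorem}\label{free}
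\begin{itemize}
\item[(a)] Let $a<2g$ and $\Lambda=\big(1-\sqrt{a/(2g)}\big)^{-1}$. Every society in $\cS(n,g,1,a)$ satisfies
\[
\|\bar\pi-u\|_2\le\frac{\sqrt2\,\Lambda a}{gn},\qquad\cM\le\frac{2\Lambda a(\log n+3)}{gn}.
\]
\item[(b)] If $g\le1$ and $a\ge2g$, the supremum of $\|\bar\pi-u\|_1$ over $\cS(n,g,1,a)$ is $2(1-1/n)$, the largest value possible for a stochastic vector.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The first bound in (\ref{basic}) gives $2g(h_{(1)}-1)^2\le ah_{(1)}^2$, so $h_{(1)}\le\Lambda$. The second gives $\|h-e\|_2\le\sqrt2\Lambda a/g$. Since $F\le2a\Lambda$, the bound on $\cM$ follows from Theorem \ref{random}(b).

(b) For $i\ne1$ set $\mu_{i1}=w_{i1}=2g/n$ and $\mu_{1i}=0$. For distinct $i,j\ne1$ set $\mu_{ij}=g/n$ and $w_{ij}=0$. Every pair has $\mu_{ij}+\mu_{ji}=2g/n$, so the gap is $g$. The row sums are at most $g$, and the total influence is less than $2g$. State $1$ is absorbing for $\tilde W$ and can be reached from every state, so $e_1$ is the unique stationary distribution. The approximation at the start of Section \ref{examples} completes the proof.
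\end{proof}

Since $\|\bar\pi-u\|_2<1$ always, the bound (\ref{old}) has content only for $a<g$. In that range $\sqrt2\Lambda<5$, so part (a) improves (\ref{old}) by a factor of $n/5$. For fixed $g<1$ and bounded $\Lambda$, both orders in part (a) are optimal, by Theorem \ref{main}.

Part (b) bears on the expander example of \cite[Example 1]{AOP}. As stated, that example requires $1-\lambda_2(T)$ to stay bounded away from zero, which the trace bound rules out. If we instead keep $g$ bounded away from zero, a single forceful agent of bounded total influence can dictate the consensus. The conclusion that misinformation vanishes thus needs a further hypothesis, and Theorem \ref{main} shows that a uniform bound $s<1$ suffices.

\subsection{Slow-Mixing Societies}

Because the constants in Theorems \ref{rank} and \ref{random} are absolute, we can also let the gap shrink at an arbitrary rate.

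\begin{theorem}\label{slow}
Fix $s\in(0,1)$. Let $g=g_n\to0$, let $\kappa=\kappa_n$ be given by (\ref{kappa}), and put
\[
a_n^*=\begin{cases}g\log^3n,&g\le1/\log^2n,\\ g^{-1/2}n^{1/\kappa},&g>1/\log^2n .\end{cases}
\]
There are constants $c_0,C_0>0$, depending only on $s$ and $\epsilon$, such that as $n\to\infty$:
\begin{itemize}
\item[(a)] the supremum of $\cM$ over $\cS(n,g,s,c_0a_n^*)$ tends to $0$;
\item[(b)] the supremum of $\|\bar\pi-u\|_1$ over $\cS(n,g,s,C_0a_n^*)$ tends to $2$.
\end{itemize}
\end{theorem}

\begin{proof}
Constants in this proof depend only on $s$ and $\epsilon$. We have $\kappa\asymp g^{-1/2}$ and $b-1\asymp g^{1/2}$. Put $X=n^{1/\kappa}$.

(a) Let $a=c_0a_n^*$. Suppose first that $g\le1/\log^2n$ or $X<36K$. In either case $a\le36Kc_0\,g\log^3n$. Apply both parts of Theorem \ref{rank} with $k=\lceil(\log n)/(4\log K)\rceil$:
\[
\log h_{(1)}\le(k-1)\log K+\log4+2\kappa\sqrt{8a/(sk)}\le\log4+\big(\tfrac14+C\sqrt{c_0}\big)\log n .
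\]
For small $c_0$ this gives $h_{(1)}\le4\sqrt n$. Since $F\le2ah_{(1)}$, Theorem \ref{random}(b) yields $\cM\le Cn^{-1/2}\log^4n$.

Suppose next that $g>1/\log^2n$ and $X\ge36K$. Put $m_1=\kappa X/(36K)$, so that $\kappa\le m_1=o(n)$. For small $c_0$ we have $a/s\le m_1$. Theorem \ref{rank}(a) then gives $h_{(k)}\le4(18m_1/k)^\kappa$ for $k\le\lceil m_1\rceil$. For $k\le\lceil\kappa\rceil$, Theorem \ref{rank}(b) improves this to $h_{(k)}\le4(18Km_1/\kappa)^\kappa$. By Corollary \ref{sums},
\[
F\le C\kappa\,(18Km_1/\kappa)^\kappa=C\kappa2^{-\kappa}n .
\]
Theorem \ref{random}(a) with $\tau=1/n$ now gives
\[
\cM\le Cn^{1/\kappa-1}\log^4n+C\kappa^32^{-\kappa},
\]
which tends to zero because $\kappa\to\infty$.

(b) Suppose first that $g\ge1/\log^2n$. Use Example \ref{one} with $\ell=\lceil\kappa+(\log n)/\log K\rceil$. Then $K^\ell\ge nK^\kappa$ and $b^\ell\le bKX$. Hence (\ref{fit}) holds for large $n$, the cone has at most $2b^\ell/(b-1)=o(n)$ agents, and by (\ref{cost}) the total influence is at most $Cg^{-1/2}X$. The set $\cB$ contains a fraction $1-o(1)$ of the agents, yet its total weight is at most $n/Y_1\le K^{-\kappa}\to0$. So $\|\bar\pi-u\|_1\to2$.

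If $g\le g_0=1/\log^2n$, take the example just constructed for $g_0$. There $X\le C$, so its total influence is at most $C\log n$. Multiply all rates by $g/g_0$. This leaves $\bar\pi$ unchanged, and gives gap at least $g$ and total influence at most $Cg\log^3n$.
\end{proof}

The cube of the logarithm has a simple interpretation. A chain of command needs about $\log n$ levels to outweigh the rest of the society. To preserve a gap of $g$, its links must be used at a rate of about $g\log^2n$ each.

\section{Conclusions}\label{concl}

We have found the order of worst-case misinformation in the model of \cite{AOP} in terms of the spectral gap, the forcefulness and the total influence. Good connectivity protects a society against every influence of size $o(n)$ exactly when $K<(1+\sqrt{2g})^2$. Above this boundary a hierarchy containing a vanishing fraction of the population can control the consensus. The randomness of the meetings does not change the worst-case order.

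Some questions remain. We have not determined the leading constants in Theorem \ref{main}. Its lower bounds exclude the narrow range $1\le g\le n/(n-1)$, and for $\kappa=1$ we have not identified the $\ell_2$ and $\ell_\infty$ orders beyond the threshold $n/\log n$. Finally, our extremal networks are weighted and have unbounded degrees. The threshold on a particular network, such as a random regular graph, may be higher than the worst case.

\section*{Appendix A\\ A Two-Point Inequality, Section \ref{expected}}

\begin{lemma}\label{twopoint}
Let $s\in(0,1)$, $\sigma>0$, $\phi(z)=\int_1^zt^{1-\sigma}dt$ and $z_0=K^{1/\sigma}$. There is a constant $c_\sigma>0$ such that for all $z>0$,
\begin{align}
(z^\sigma-1)\phi(z)&\ge c_\sigma(z-1)^2,\label{tp1}\\
(1-s)(z^\sigma-K)\phi(z)&\ge c_\sigma\big[(z-1)^2-(z_0-1)^2\mathbf 1_{\{z>1\}}\big].\label{tp2}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
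c_\sigma=(1-s)\,\frac{\sigma z_0^{\sigma-1}\phi(z_0)}{2(z_0-1)} .
\]
We have $z_0^{\sigma-1}\phi(z_0)=\int_1^{z_0}(z_0/t)^{\sigma-1}dt\le K(z_0-1)$ and $(1-s)K\le2$. Hence $c_\sigma\le\sigma$.

Let $G_0(z)=(z^\sigma-1)\phi(z)$. By the Cauchy--Schwarz inequality,
\[
G_0(z)=\sigma\int_1^zt^{\sigma-1}dt\int_1^zt^{1-\sigma}dt\ge\sigma(z-1)^2 ,
\]
which proves (\ref{tp1}). If $z\le1$, then $\phi(z)\le0$ and $(1-s)(z^\sigma-K)\le z^\sigma-1$. So in this case (\ref{tp2}) follows from (\ref{tp1}).

For $z>1$, let $G(z)=(z^\sigma-K)\phi(z)=G_0(z)-(K-1)\phi(z)$. Differentiating, and using $(\sigma-2)\phi(z)=1-z^{2-\sigma}$, we find
\[
G_0'(1)=0,\qquad G_0'''(z)=\sigma(\sigma-1)z^{-\sigma-1}\big(z^{2\sigma-2}-1\big)\ge0 .
\]
Thus $G_0'(z)/(z-1)$ is nondecreasing. The function $\phi'(z)/(z-1)=z^{-\sigma}\cdot z/(z-1)$ is decreasing. Therefore $G'(z)/(z-1)$ is increasing, which means that $G$ is a convex function of $(z-1)^2$ on $z>1$. This convex function vanishes at $z=z_0$, where its slope is
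\[
\frac{G'(z_0)}{2(z_0-1)}=\frac{c_\sigma}{1-s}.
\]
It lies above its tangent line at that point, and this is (\ref{tp2}).
\end{proof}

\section*{Appendix B\\ The Spectral Gap of Cone Networks, Section \ref{examples}}

\begin{lemma}\label{conegap}
A cone network has $|\cB|\ge n/2$, row sums $\sum_j\mu_{ij}\le1$, and gap at least $g$.
\end{lemma}

\begin{proof}
By (\ref{fit}), each cone has at most $rb^\ell/(b-1)\le n/4$ agents. Hence $|\cB|\ge n/2$ and $R_\ell/|\cB|\le\delta/2$. So the row sums are at most one on $\cB$. They equal zero on $L_0$, and $R_k/|L_k|\le1$ on $L_k$ for $1\le k<\ell$.

The gap follows from a discrete Hardy inequality. Let $\zeta=\sqrt b=1+\sqrt{2g}$. Subtract a constant from $f$ so that its average over $\cB$ is zero. The pairs inside $\cB$ then contribute $2(1-\delta)\sum_{i\in\cB}f_i^2$ to $2\cE(f)$. For $i\in L_k$ and $j\in L_{k-1}$, use
\[
(f_i-f_j)^2\ge(1-1/\zeta)f_j^2-(\zeta-1)f_i^2 .
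\]
After summing, the coefficient of $f_i^2$ for $i\in L_k$ with $k<\ell$ is at least
\[
\frac{\zeta-1}{|L_k|}\Big(\frac{R_{k+1}}\zeta-R_k\Big)=\frac{\zeta-1}{|L_k|}\Big((\zeta-1)rb^k+1-\frac1\zeta\Big)\ge(\zeta-1)^2=2g .
\]
For $i\in\cB$ it is at least $2(1-\delta)-(\zeta-1)\delta\ge2-4\delta=2g$. Thus $\cE(f)\ge g\|f\|_2^2\ge g\|f-\av fe\|_2^2$.
\end{proof}

\end{document}
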